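\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\Fin}{\mathfrak{F}}
\newcommand{\Finf}{\mathfrak{F}_{\mathrm{loc}}}
\newcommand{\Alloc}{\mathcal{A}_{\mathrm{loc}}}
\theoremstyle{plain}
\newtheorem{pro}{Proposition}
\newtheorem{df}{Definition}

\title{On the absence of macroscopic breaking\\ of fermion grading symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Moriya's theorem that fermion grading symmetry
cannot be macroscopically broken in a graded quasi-local system.
If a local odd element has nonzero expectation in a state, then a compression
of that element intertwines the GNS representations of the state and of its
grading transform outside the region of localization.
The proof involves no estimates and applies to every state,
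so the cluster assumption of the original theorem can be dropped.
\end{abstract}

\section{Introduction}
\label{sec:INTRO}

According to the univalence superselection rule \cite{WWW}, states of integer
and of half-integer angular momentum are never coherently superposed.
In algebraic terms, physical states should be invariant under the automorphism
$\Theta$ that reverses the sign of every fermion field.
For an infinite system it is natural to ask how much of this rule is already
forced by the anticommutation relations.

Let us recall what is known. A translation invariant state is automatically
$\Theta$-invariant \cite{LRO,POW}, and the algebra at infinity has no nonzero
odd element \cite{ROB}. On the other hand, the CAR algebra has factor states
$\omega$ that are disjoint from $\omega\Theta$ \cite{MVER}.
Moriya \cite{MOR} therefore proposed to regard two phases as macroscopically
different only if they remain disjoint after any local region is discarded
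(Definitions \ref{df:MDIS} and \ref{df:SSB} below).
His main result, Proposition 1 of \cite{MOR}, says that $\omega$ and
$\omega\Theta$ never differ in this way when $\omega$ has the cluster property,
and hence that fermion grading symmetry is never macroscopically broken.

The proof in \cite{MOR} converts disjointness into the statement that two
states are at norm distance $2$. From this it extracts, by approximation,
two self-adjoint odd elements with large expectations in distant regions.
Clustering then gives the expectation of their product a positive real part,
which is impossible because the product is skew-adjoint.
To pass to symmetry breaking, one also needs the theorem that factor states
have the cluster property.

We prove the result for all states, directly from the definition of
disjointness (Proposition \ref{pro:MAIN}). An odd element $A$ satisfies
$AB=\Theta(B)A$ for every $B$ outside its region. After compression to the
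GNS space of the outside system, this is the relation of an intertwiner,
and the intertwiner is nonzero as soon as $\omega(A)\neq0$.
Norm distances, a second odd element and clustering are not needed.

The closest earlier work is that of Araki and Moriya on the extension of
states. For the CAR algebra, part (i) of our proposition is the necessity half
of Theorem 5 of \cite{AMEXT}. For that algebra, therefore, the removal of the
cluster assumption could already have been deduced from \cite{AMEXT}.
The idea that odd elements of one subsystem exchange a state of the other with
its $\Theta$-transform is also found there (Lemma 2.2 and Corollary 2.3).
It is implemented by expanding in a basis of unitary Pauli monomials and
determining the quasi-equivalence class of the restricted representation.
A general graded system need not have such a basis, and the single compression
used below replaces this analysis. The use of charged fields as intertwiners
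is familiar from the theory of superselection sectors \cite{DHR}.
No result of these papers is used in our proof.

\section{Notation and a known fact on disjointness}
\label{sec:NOTATION}

Our setting is that of $\S$ 2 of \cite{MOR}; see also $\S$ 2.6 of \cite{BR}.
Regions are the elements of a directed set $\Fin$ with an orthogonality
relation $\perp$. Each $\alpha\in\Fin$ has a complement $\alpha_c\in\Fin$,
the largest region orthogonal to it. A nonempty subset $\Finf\subset\Fin$
specifies the local regions. The remaining order axioms of \cite{MOR}
will play no role.

Let $\Al$ be a $C^*$-algebra with an involutive $*$-automorphism $\Theta$,
and let $\Al_\alpha$, $\alpha\in\Fin$, be $C^*$-subalgebras.
As usual they share the identity of $\Al$ (but see Remark 1). We write
\[
\Al_\alpha^{e}:=\{A\in\Al_\alpha \mid \Theta(A)=A\},\qquad
\Al_\alpha^{o}:=\{A\in\Al_\alpha \mid \Theta(A)=-A\},
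\]
and $\Alloc:=\bigcup_{\gamma\in\Finf}\Al_\gamma$. The axioms of a graded
quasi-local system are the following.
\begin{itemize}
\item[L1.] Each $\Al_\alpha$ is the norm closure of $\Alloc\cap\Al_\alpha$.
\item[L2.] $\Al_\alpha\subset\Al_\beta$ whenever $\alpha\le\beta$.
\item[L3.] $\Theta$ maps each $\Al_\alpha$ onto itself.
\item[L4.] If $\alpha\perp\beta$, then $\Al_\alpha^{o}$ anticommutes with
$\Al_\beta^{o}$, while the other three pairs of even or odd parts of
$\Al_\alpha$ and $\Al_\beta$ commute.
\end{itemize}
By L3, every $B\in\Al_\alpha$ is the sum of
$B_+:=\frac12(B+\Theta(B))\in\Al_\alpha^{e}$ and
$B_-:=\frac12(B-\Theta(B))\in\Al_\alpha^{o}$.
For a state $\omega$ of $\Al$ we put $\omega\Theta:=\omega\circ\Theta$ and
denote by $\omega_\alpha$ the restriction of $\omega$ to $\Al_\alpha$.
We call $\omega_\alpha$ even if it vanishes on $\Al_\alpha^{o}$, or
equivalently if $\omega_\alpha=(\omega\Theta)_\alpha$.

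Two representations $\pi_1,\pi_2$ of a $C^*$-algebra are disjoint if they have
no unitarily equivalent nonzero subrepresentations. Two states are disjoint if
their GNS representations are. We use one textbook fact ($\S$ 5.2 of \cite{DIX}):
\begin{quote}
\emph{If there is a bounded operator $T\ne0$ with $T\pi_1(B)=\pi_2(B)T$ for all
$B$, then $\pi_1$ and $\pi_2$ are not disjoint.}
\end{quote}
Indeed, let $T=V|T|$ be the polar decomposition. Since $T^*T$ commutes with
$\pi_1$, so does $|T|$, and hence $V\pi_1(B)|T|=\pi_2(B)V|T|$.
Thus $V$ is a unitary equivalence between the subrepresentations on the closed
ranges of $|T|$ and of $T$.

\section{The criterion of symmetry breaking and fermion grading symmetry}
\label{sec:SSB}

The next two definitions are due to Moriya \cite{MOR}.

\begin{df}
\label{df:MDIS}
Two states $\omega$ and $\omega'$ of $\Al$ are disjoint with respect to the
quasi-local structure if $\omega_{\gamma_c}$ and $\omega'_{\gamma_c}$ are
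disjoint for all $\gamma\in\Finf$.
\end{df}

Let a group $G$ act on $\Al$ by automorphisms $\tau_g$ commuting with a given
dynamics. Fix a class of physical states, such as the ground states or the
equilibrium states at some temperature. Consider an extremal $G$-invariant
member of this class which decomposes, within the class, as
$\int d\mu(g)\,\varphi\circ\tau_g$, where $\varphi$ is a non-invariant factor
state and $\mu$ is a probability measure on $G$.

\begin{df}
\label{df:SSB}
In this situation the symmetry $G$ is macroscopically broken if
$\varphi\circ\tau_g$ and $\varphi\circ\tau_{g'}$ are disjoint with respect to
the quasi-local structure whenever $g\neq g'$.
\end{df}

Part (ii) of the following proposition is Proposition 1 of \cite{MOR} with the
cluster hypothesis deleted. Part (i) tells us which region to discard.

\begin{pro}
\label{pro:MAIN}
Let $\omega$ be an arbitrary state of a graded quasi-local system.
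\begin{itemize}
\item[\rm(i)] If $\gamma\in\Fin$ and $\omega_\gamma$ is not even, then
$\omega_{\gamma_c}$ and $(\omega\Theta)_{\gamma_c}$ are not disjoint.
\item[\rm(ii)] The states $\omega$ and $\omega\Theta$ are not disjoint with
respect to the quasi-local structure. In particular, the fermion grading
symmetry $G=\{\mathrm{id},\Theta\}$ is never macroscopically broken.
\end{itemize}
\end{pro}

\begin{proof}
(i) Choose $A\in\Al_\gamma^{o}$ with $\omega(A)\ne0$. By L4,
\begin{equation}
\label{eq:TWIST}
AB=(B_+-B_-)A=\Theta(B)A\qquad\text{for all } B\in\Al_{\gamma_c}.
\end{equation}
Let $(\Hil,\pi,\Omega)$ be the GNS triplet of $\omega$, and let $P$ be the
projection onto $\Kil:=\overline{\pi(\Al_{\gamma_c})\Omega}$.
Then $P\Omega=\Omega$, and $P$ commutes with $\pi(\Al_{\gamma_c})$.
Put $\rho(B):=\pi(B)|_{\Kil}$ for $B\in\Al_{\gamma_c}$. By L3, the vector
$\Omega$ is cyclic for both $\rho$ and $\rho\circ\Theta$, so these are the GNS
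representations of $\omega_{\gamma_c}$ and $(\omega\Theta)_{\gamma_c}$.
By (\ref{eq:TWIST}), the operator $T:=P\pi(A)|_{\Kil}$ satisfies
\[
T\rho(B)=P\pi(AB)|_{\Kil}=P\pi(\Theta(B))\pi(A)|_{\Kil}=\rho(\Theta(B))\,T .
\]
It is nonzero, because $(\Omega,T\Omega)=\omega(A)\neq0$.
Hence $\rho$ and $\rho\circ\Theta$ are not disjoint.

(ii) If $\omega_\gamma$ is not even for some $\gamma\in\Finf$, apply (i).
Otherwise $\omega=\omega\Theta$ on $\Alloc$, hence on every $\Al_{\gamma_c}$
by L1, and a state is not disjoint from itself.
The last assertion follows by taking for $\omega$ the state $\varphi$ of
Definition \ref{df:SSB}.
\end{proof}

\noindent\textit{Remark 1.}
The common identity was used only to ensure that $\Omega\in\Kil$.
For this it is enough that $\omega_{\gamma_c}$ be a state, as Definition
\ref{df:MDIS} presupposes. In that case an approximate identity $(e_\lambda)$
of $\Al_{\gamma_c}$ satisfies
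$\|\Omega-\pi(e_\lambda)\Omega\|^2\le1-\omega(e_\lambda)\to0$.

\medskip
\noindent\textit{Remark 2.}
Fermi statistics enters only through (\ref{eq:TWIST}).
Consider instead a spin chain, graded by reversing the signs of all
$\sigma_i^x$ and $\sigma_i^y$. A local odd element now commutes with the
outside algebra, so $T$ intertwines $\rho$ with itself and gives no information.
This symmetry can indeed be macroscopically broken: the product states with
all $\sigma_i^x=1$ and with all $\sigma_i^x=-1$ are exchanged by the grading,
and they are disjoint outside every finite set.

\medskip
\noindent\textit{Remark 3.}
Like the original theorem, Proposition \ref{pro:MAIN} allows $\omega$ and
$\omega\Theta$ to be disjoint on the total system, as in the examples of
\cite{MVER}. The results on lattice temperature states in $\S\S$ 4 and 5 of
\cite{MOR} are independent of that theorem and are not treated here.

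\end{document}
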